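\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}

\title{Partitioning an embedded graph into a forest\\ and a graph of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\cF,\Delta_d)$-partition of a graph splits its vertices into a set inducing a forest and a set inducing a graph of maximum degree at most $d$. We show that, on any fixed surface, such a partition exists with $d$ bounded as soon as the cycles in the neighbourhood of any two vertices can be hit by boundedly many vertices. The parts of any two vertices can then be prescribed, and for this stronger conclusion the condition is also necessary. The result applies to all graphs in which each vertex lies in few triangles adjacent to $4$-cycles. It follows that, on every surface, forbidding a set of cycle lengths guarantees such a partition if and only if the set contains $3$ or $4$. The theorem fails for triangle-free graphs of treewidth $3$.
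\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. Given classes ${\cal G}_1,\dots,{\cal G}_i$, a \emph{$({\cal G}_1,\dots,{\cal G}_i)$-partition} of a graph divides its vertices into $i$ sets, the $j$th of which induces a member of ${\cal G}_j$. We write
\begin{itemize}
\item $\cI$ for the edgeless graphs and $\cF$ for the forests,
\item $\Delta_d$ for the graphs of maximum degree at most $d$,
\item $\cF_d$ for $\cF\cap\Delta_d$.
\end{itemize}

Planar graphs of girth at least $5$ have an $(\cI,\cF)$-partition, by a theorem of Borodin and Glebov~\cite{BG}. Raspaud and Wang~\cite{RW} conjectured that girth $4$ is enough; see also~\cite{KT}. Towards this conjecture, Dross, Montassier and Pinlou~\cite{DMP} found an $(\cF,\cF_5)$-partition in every triangle-free planar graph. Feghali and \v{S}\'amal~\cite{FS} lowered the degree to $3$, and Liu and Xu~\cite{LX} to $2$. The degree cannot be bounded in both parts~\cite{MO}.

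For wider classes, results are known in which the forest is relaxed to a bipartite graph. Choi, Liu and Oum~\cite{CLO} showed that forbidding a set of cycle lengths in planar graphs guarantees an $(\cI,\cI,\Delta_d)$-partition for some $d$ exactly when the set contains $3$ or $4$. Choi and Esperet~\cite{CE} obtained such partitions for triangle-free graphs on any surface. In another direction, planar graphs whose triangles are vertex-disjoint have an $(\cF,\cF)$-partition~\cite{CRW}, with no bound on the degrees. Each of these theorems treats one class, which suggests the following question.

\begin{quest}\label{q}
What can prevent a graph on a fixed surface from having an $(\cF,\Delta_d)$-partition with $d$ bounded?
\end{quest}

Our answer is that the obstacle is always found around two vertices. For distinct vertices $u$ and $v$, put $N(u,v)=(N(u)\cup N(v))\setminus\{u,v\}$. A graph $G$ is \emph{$k$-tame} if, for all distinct vertices $u$ and $v$,
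\begin{itemize}
\item[(T1)] some set of at most $k$ vertices meets every cycle of $G[N(u,v)]$, and
\item[(T2)] some set of at most $k$ vertices, not containing $u$, meets every cycle of $G[N(v)\cup\{u\}]$.
\end{itemize}
It is \emph{$d$-flexible} if every assignment of at most two vertices to the two parts extends to an $(\cF,\Delta_d)$-partition of $G$. Here is our main theorem.

\begin{theo}\label{main}
For all $g$ and $k$ there is an integer $d$, polynomial in $g$ and $k$, such that every $k$-tame graph of Euler genus at most $g$ is $d$-flexible, and in particular has an $(\cF,\Delta_d)$-partition. Conversely, every $d$-flexible graph is $2d$-tame.
\end{theo}

Call a triangle \emph{heavy} if it shares an edge with a $4$-cycle. The proof of Theorem~\ref{main} gives the following explicit bound.

\begin{theo}\label{heavy}
Let $G$ be a graph of Euler genus at most $g$ in which every vertex lies in at most $t$ heavy triangles. Then $G$ is $d$-flexible for $d=(6g+13)(10t+30g+46)$.
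\end{theo}

The case $t=0$ covers triangle-free graphs and graphs without $4$-cycles. The case $t=1$ covers graphs with vertex-disjoint triangles. In particular, the characterization of Choi, Liu and Oum remains true with a forest in place of the two independent sets, and on every surface.

\begin{cor}\label{lengths}
Let $\Sigma$ be a surface and $L$ a set of integers. There is a $d$ such that every graph embeddable in $\Sigma$ with no cycle of length in $L$ has an $(\cF,\Delta_d)$-partition if and only if $3\in L$ or $4\in L$.
\end{cor}

Three examples mark the limits of these results.

\begin{theo}\label{limits}
For every $d$, each of the following classes contains a graph with no $(\cF,\Delta_d)$-partition:
\begin{enumerate}
\item planar graphs with no cycle of length more than $4$ in which every vertex lies in at most $3d+3$ heavy triangles;
\item planar graphs in which no two triangles share an edge;
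\item triangle-free $3$-tame graphs of treewidth at most $3$.
\end{enumerate}
\end{theo}

The first shows that the linear dependence on $t$ in Theorem~\ref{heavy} is needed, and completes the proof of Corollary~\ref{lengths}. In the second, every neighbourhood induces a forest, so single vertices cannot replace pairs in the definition of tameness. The third shows that Theorems~\ref{main} and~\ref{heavy} do not extend to $K_5$-minor-free graphs.

The conjecture of Raspaud and Wang is not settled here. Our part of bounded degree may contain cycles and our constants are large, so for triangle-free planar graphs the results of \cite{DMP,FS,LX} are stronger than ours. Table~\ref{tab} compares the statements.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Graphs & Partition & Reference\\ \hline
Planar, girth at least $5$ & $(\cI,\cF)$ & \cite{BG}\\
Planar, triangle-free & $(\cF,\cF_2)$ & \cite{LX}\\
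Planar, vertex-disjoint triangles & $(\cF,\cF)$ & \cite{CRW}\\
Planar, no $4$-cycle & $(\cI,\cI,\Delta_d)$ & \cite{CLO}\\
Fixed surface, triangle-free & $(\cI,\cI,\Delta_d)$ & \cite{CE}\\ \hline
Fixed surface, few heavy triangles at each vertex & $(\cF,\Delta_d)$ & Theorem~\ref{heavy}\\
Fixed surface, $k$-tame & $(\cF,\Delta_d)$ & Theorem~\ref{main}\\ \hline
\end{tabular}
\caption{Earlier and new results; $d$ depends only on the class.}\label{tab}
\end{table}

The partition is built greedily along an ordering in which the surroundings of each vertex split into boundedly many regions, each of which sees at most one earlier vertex. The regions are modelled on those used for dominating sets by Alber, Fellows and Niedermeier~\cite{AFN}. The use of the ordering is in the spirit of the generalized colouring numbers of Kierstead and Yang~\cite{KY}.

Sections~\ref{s:main}, \ref{s:heavy} and~\ref{s:limits} contain the proofs of Theorems~\ref{main}, \ref{heavy} and~\ref{limits} respectively.

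\subsection*{Notation}

An $(\cF,\Delta_d)$-partition is written $(F,D)$, where $F$ induces the forest. For a set $W$ of vertices, $N[W]$ consists of $W$ and all neighbours of its vertices.

The \emph{cycle rank} of a multigraph $H$ with $c$ components is $\mu(H)=|E(H)|-|V(H)|+c$. For $A\subseteq V(G)$ we abbreviate $\mu(G[A])$ to $\mu(A)$. The cycle rank vanishes exactly on forests, does not increase on passing to a subgraph, and is unchanged by contracting an edge that is not a loop. Deleting an edge lowers it by at most one, and deleting a vertex of a cycle lowers it by at least one. Identifying two vertices raises it by at most one, so
\begin{equation}\label{union}
\mu(H_1\cup H_2)\le\mu(H_1)+\mu(H_2)+|V(H_1)\cap V(H_2)|.
\end{equation}

For embeddings we follow~\cite{MT}. If a connected multigraph with $n$ vertices and $e$ edges is embedded in a surface of Euler genus at most $g$, and $f$ of its faces are open discs, then Euler's formula gives
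\begin{equation}\label{euler}
n-e+f\ge 2-g.
\end{equation}
Throughout we put
\[
h=2g+2\qquad\text{and}\qquad\kappa=6g+12.
\]
By~\eqref{euler}, a graph of Euler genus at most $g$ has no $K_{3,h+1}$ minor.

\section{Proof of Theorem~\ref{main}}\label{s:main}

The converse statement is immediate. Let $G$ be $d$-flexible and let $u\ne v$. In a partition with $u,v\in D$, the set $D\cap N(u,v)$ has at most $2d$ vertices and witnesses (T1). In a partition with $v\in D$ and $u\in F$, the set $D\cap N(v)$ witnesses (T2).

For the rest of this section, $G$ is a graph with at least two vertices, embedded in a surface of Euler genus at most $g$. Define
\[
\rho=\rho(G)=\max_{u\ne v}\ \max\bigl\{\mu(N(u,v)),\ \mu(N(v)\cup\{u\})\bigr\}.
\]
We first show that tameness bounds $\rho$, and then construct the partition in terms of $\rho$.

\begin{lemm}\label{terminals}
Let $A$, $T$ and $R$ be disjoint sets of vertices, with $T\neq\emptyset$, such that every vertex of $A$ has a neighbour in $R$.
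\begin{enumerate}
\item For distinct $x,y\in T$, at most $|R|h$ components of $G[A]$ contain both a neighbour of $x$ and a neighbour of $y$.
\item We have $\displaystyle \mu(A\cup T)\le\sum_{x\in T}\mu(A\cup\{x\})+\binom{|T|}{2}(|R|h+1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
If the first claim failed, then $h+1$ of these components would contain a neighbour of the same vertex $r\in R$. Together with $x$, $y$ and $r$, they would form a $K_{3,h+1}$ minor.

For $x\in T$, let $e(x)$ be the number of neighbours of $x$ in $A$, and $c(x)$ the number of components of $G[A]$ that contain one. Then
\begin{equation}\label{one}
\mu(A\cup\{x\})=\mu(A)+e(x)-c(x).
\end{equation}
We delete edges from $G[A\cup T]$ in three rounds. First delete $\sum_x(e(x)-c(x))$ edges, leaving at most one edge between each $x\in T$ and each component of $G[A]$. Next delete the at most $\binom{|T|}2$ edges inside $T$. Finally, for each component that is still joined to $j\ge2$ vertices of $T$, delete $j-1\le\binom j2$ of these $j$ edges. By the first claim, the last round removes at most $\binom{|T|}2|R|h$ edges. All remaining edges at $T$ are bridges, so the remaining graph has cycle rank $\mu(A)$. The second claim now follows from~\eqref{one}.
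\end{proof}

\begin{lemm}\label{rank}
If $G$ is $k$-tame, then $\rho\le(k+1)(2h+1)(3k+h)$.
\end{lemm}

\begin{proof}
Let $R$ be a set of one or two vertices. Let $A$ be a set disjoint from $R$ that induces a forest and all of whose vertices have a neighbour in $R$. We claim that every vertex $x\notin A\cup R$ satisfies
\begin{equation}\label{flower}
\mu(A\cup\{x\})\le(2h+1)(2k+h).
\end{equation}
By (T2), there is a set $X_0\subseteq A$ of at most $2k$ vertices such that, for each $r\in R$, no cycle of $G[(A\setminus X_0)\cup\{x\}]$ is contained in $N(r)\cup\{x\}$. Call a path of $G[A\setminus X_0]$ a \emph{link} if it joins two distinct neighbours of $x$. No link lies within $N(r)$ for any $r\in R$. Hence there is no link if $|R|=1$. If $|R|=2$, then every link contains a neighbour of each vertex of $R\cup\{x\}$, so there are at most $h$ pairwise disjoint links. For a family of paths in a forest, the smallest size of a hitting set equals the largest number of disjoint members. We can therefore enlarge $X_0$ to a set $X\subseteq A$, with $|X|\le2k+h$, such that each component of $G[A\setminus X]$ contains at most one neighbour of $x$.

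Among the components of $G[A\setminus X]$ that contain a neighbour of $x$, suppose that $p$ have no neighbour in $X$ and $q$ have one. The former are components of $G[A]$, and Lemma~\ref{terminals} gives $q\le2h|X|$. With the notation of~\eqref{one}, we have $e(x)\le p+q+|X|$ and $c(x)\ge p$. This proves~\eqref{flower}.

Now let $u\ne v$. For $U=N(u,v)$, take $R=\{u,v\}$ and let $T\subseteq U$ be the set given by (T1). For $U=N(v)\cup\{u\}$, take $R=\{v\}$ and let $T\subseteq U$ consist of $u$ and the set given by (T2). In both cases $|T|\le k+1$, and $A=U\setminus T$ is as above. If $T$ is empty, then $\mu(U)=0$. Otherwise Lemma~\ref{terminals} and~\eqref{flower} give
\[
\mu(U)\le(k+1)(2h+1)(2k+h)+\binom{k+1}2(2h+1)\le(k+1)(2h+1)(3k+h).\qedhere
\]
\end{proof}

The next lemma produces the ordering. It uses only the embedding.

\begin{lemm}\label{regions}
Let $P\subsetneq W\subseteq V(G)$ with $|P|\le2$, and let $H=G[N[W]]$. There are a vertex $v\in W\setminus P$, a set $S\subseteq V(H)\setminus\{v\}$ with $|S|\le3\kappa$, and pairwise disjoint sets $Z_0,\dots,Z_m\subseteq V(H)\setminus(W\cup S)$ with $m\le\kappa$, such that the following hold.
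\begin{itemize}
\item[(a)] $N(v)\subseteq S\cup Z_0\cup\dots\cup Z_m$.
\item[(b)] $Z_0\subseteq N(v)$, and all neighbours in $H$ of vertices of $Z_0$ lie in $Z_0\cup(S\cap N(v))\cup\{v\}$.
\item[(c)] For each $j\ge1$ there are a vertex $u_j\in S\cap W$ and a set $S_j\subseteq S\setminus W$ with $|S_j|\le4$ such that $Z_j\cup S_j\subseteq N(u_j,v)$, and all neighbours in $H$ of vertices of $Z_j$ lie in $Z_j\cup S_j\cup\{u_j,v\}$.
\end{itemize}
\end{lemm}

\begin{proof}
Passing to a component that meets $W\setminus P$, we may assume that $H$ is connected. For each vertex of $H-W$ choose one edge joining it to $W$. The chosen edges partition $V(H)$ into $n=|W|$ \emph{stars} with centres in $W$, some of which may be single vertices. An edge of $H$ between two different stars is a \emph{cross edge}.

Let $H'$ be the spanning subgraph of $H$ formed by the stars and the cross edges, with the embedding inherited from $G$. It is connected. A \emph{digon} is a face of $H'$ that is an open disc and whose boundary walk traverses cross edges exactly twice in total. As long as some cross edge is incident with two distinct digons, delete it from $H'$. This keeps $H'$ connected and merges the two digons into a single digon. When the process stops, every deleted cross edge lies in a digon, and every surviving cross edge is incident with at most one digon.

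\medskip\noindent\emph{Choice of $v$.}
Contract the stars of $H'$. We obtain a connected loopless multigraph $M$ on $W$, with $e$ edges say, in which the digons are the disc faces of length $2$. Suppose that $e\ge2$, and that $M$ has $p$ digons and $q$ other disc faces. Each digon has two distinct edges, so $2p\le e$. The other disc faces have length at least $3$, so $2p+3q\le2e$. Hence $p+q\le5e/6$, and~\eqref{euler} yields $e\le6(n+g-2)$.

If $n\le3$, then every degree in $M$ is at most $e\le6g+6$. If $n\ge4$, then $e\geq 2$ and the average degree over $W\setminus P$ is at most
\[
\frac{2e}{n-2}\le12+\frac{12g}{n-2}\le\kappa .
\]
In both cases we can choose $v\in W\setminus P$ of degree at most $\kappa$ in $M$.

\medskip\noindent\emph{Choice of the sets.}
Take the ends of the surviving cross edges that meet the star of $v$, add the centres of their stars, and remove $v$. Let $S$ be the resulting set; then $|S|\le3\kappa$.

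A \emph{leaf} is a vertex of $H-W$ incident with no surviving cross edge. No leaf belongs to $S$. A leaf has degree one in $H'$, so it lies on exactly one face of $H'$. Every edge of $H$ outside $H'$ is drawn in a face of $H'$. Thus all neighbours of a leaf in $H$ lie on the boundary of that same face.

Let $f_1,\dots,f_m$ be the digons whose boundary meets the star of $v$. Each is incident with a surviving cross edge at this star, so $m\le\kappa$. For $j\geq 1$, let $Z_j$ be the set of leaves on $f_j$. Let $Z_0$ be the set of leaves in the star of $v$ that lie on no digon. These sets are pairwise disjoint.

\medskip\noindent\emph{Verification.}
The boundary walk of $f_j$ consists of two traversals of cross edges, a walk in the star of $v$, and a walk in the star of another centre $u_j$. Let $S_j$ be the set of ends of these cross edges other than $u_j$ and $v$. An internal vertex of one of the two walks is either the centre of the star, or is entered and left along the same edge. In the latter case it has degree one in $H'$ and is a leaf. So every vertex on $f_j$ belongs to $Z_j\cup S_j\cup\{u_j,v\}$, and (c) follows.

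A vertex of $Z_0$ is incident with no cross edge of $H$, surviving or deleted. Its neighbours in $H$ therefore lie in the star of $v$. Such a neighbour is $v$, or a vertex of $S\cap N(v)$, or a leaf on the same face, and in the last case it belongs to $Z_0$. This proves (b).

Finally, let $w$ be a neighbour of $v$. If $w$ is in the star of $v$, then it is a leaf in some $Z_j$ or belongs to $S$. Otherwise $vw$ is a cross edge. If this edge survives, then $w\in S$. If it was deleted, then it lies in some $f_j$, and $w\in Z_j\cup S$. This proves (a).
\end{proof}

\begin{lemm}\label{greedy}
The graph $G$ is $d$-flexible for $d=(6g+13)(5\rho+20g+41)$.
\end{lemm}

\begin{proof}
It suffices to treat the case where exactly two vertices $v_1,v_2$ are assigned to parts. If they are assigned to different parts, let $v_1$ be the one assigned to $F$.

Let $n=|V(G)|$ and $W_n=V(G)$. For $i=n,\dots,3$, let $v_i$ be the vertex given by Lemma~\ref{regions} for $W=W_i$ and $P=\{v_1,v_2\}$, and put $W_{i-1}=W_i\setminus\{v_i\}$. Apply the lemma also to $W_2=\{v_1,v_2\}$ with $P=\{v_1\}$, and to $W_1=\{v_1\}$ with $P=\emptyset$. Then, for every $i$, its conclusion holds with $W=W_i=\{v_1,\dots,v_i\}$ and $v=v_i$.

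Starting from $F=D=\emptyset$, we process $v_1,\dots,v_n$ in turn. The sets $F$ and $D$ only grow and remain disjoint. After step $i$ they will satisfy:
\begin{itemize}
\item[(i)] $D\subseteq W_i\subseteq F\cup D$;
\item[(ii)] every vertex of $F\setminus W_i$ has a neighbour in $D$;
\item[(iii)] $G[F]$ is a forest;
\item[(iv)] every vertex of $D$ has at most $d$ neighbours outside $F$.
\end{itemize}
After step $n$, the pair $(F,D)$ is then an $(\cF,\Delta_d)$-partition.

Consider step $i$, and write $v=v_i$. If $i\le2$ and $v$ is assigned to $F$, add it to $F$. At this point $|F|\le2$, so (i)--(iv) hold. If $v$ already belongs to $F$, do nothing. In the remaining case $v$ will be added to $D$, and we must move all but $d$ of its neighbours into $F$. Until we do so, $F$ and $D$ denote the sets obtained before step $i$.

Take $H$, $S$ and the sets $Z_j$ from Lemma~\ref{regions} for $W_i$ and $v$, and put
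\[
Z=Z_0\cup\dots\cup Z_m,\qquad Q=(N(v)\cap Z)\setminus(F\cup\{v_2\}),\qquad Y=F\cup Q.
\]
By (ii), $Y\subseteq V(H)\setminus\{v\}$. We bound $\mu(Y)$. Define
\[
Y_0=Y\cap\bigl(Z_0\cup(S\cap N(v))\bigr)\qquad\text{and}\qquad Y_j=Y\cap(Z_j\cup S_j\cup\{u_j\})\quad\text{for } j\ge1.
\]
By (b) and (c), $G[Y]$ is the union of $G[Y\setminus Z]$ and $G[Y_0],\dots,G[Y_m]$. The first of these graphs is a forest, since $Y\setminus Z\subseteq F$. The set $Y_0$ shares at most $3\kappa$ vertices with the other sets, and each $Y_j$ with $j\ge1$ shares at most $5$. As $Y_0\subseteq N(v)$, we have $\mu(Y_0)\le\rho$. For $j\ge1$, the vertex $u_j$ precedes $v$, so by (i) there are two cases.
\begin{itemize}
\item Suppose that $u_j\in D$. Then $Y_j\subseteq N(u_j,v)$, and $\mu(Y_j)\le\rho$.
\item Suppose that $u_j\in F$. By (c), a vertex of $Z_j$ has no neighbour in $W_i\setminus\{u_j,v\}$, and hence none in $D$. So (ii) gives $F\cap Z_j=\emptyset$, and therefore $Y\cap Z_j\subseteq N(v)$. Apply Lemma~\ref{terminals} with $A=Y\cap Z_j$, $T=Y_j\setminus Z_j$ and $R=\{v\}$. Since $1\le|T|\le5$, we obtain $\mu(Y_j)\le5\rho+10(h+1)$.
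\end{itemize}
Repeated use of~\eqref{union} now gives
\[
\mu(Y)\le\rho+3\kappa+\kappa(5\rho+10h+15).
\]

By (iii), every cycle of $G[Y]$ meets $Q$. While a cycle remains, delete one of its vertices that lies in $Q$. Each deletion lowers the cycle rank, so at most $\mu(Y)$ vertices are deleted. Add the rest of $Q$ to $F$, and add $v$ to $D$. Properties (i)--(iii) hold. By (a), a neighbour of $v$ that is still outside $F$ belongs to $S$, is $v_2$, or was deleted. The number of such neighbours is at most
\[
3\kappa+1+\mu(Y)\le\rho+1+\kappa(5\rho+20g+41)\le d.
\]
So (iv) holds as well.

Neither $v_1$ nor $v_2$ ever belongs to a set $Q$. Hence both end in the parts to which they were assigned.
\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{rank} and~\ref{greedy}.

\section{Proof of Theorem~\ref{heavy}}\label{s:heavy}

Let $G$ have Euler genus at most $g$, with every vertex in at most $t$ heavy triangles. We may assume that $G$ has at least two vertices. By Lemma~\ref{greedy}, it is enough to prove that $\rho(G)\le2t+2g+1$, which the next two lemmas do. Both use the following remark: if $xyz$ is a path in $G[N(r)]$, then the triangle $rxy$ is heavy, because $rxyz$ is a $4$-cycle.

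\begin{lemm}
For distinct vertices $u$ and $v$, we have $\mu(N(v)\cup\{u\})\le t$.
\end{lemm}

\begin{proof}
At most $t$ edges $xy$ form a heavy triangle with $v$. We show that every cycle $C$ of $G[N(v)\cup\{u\}]$ contains such an edge. If three consecutive vertices of $C$ lie in $N(v)$, this follows from the remark. Otherwise $C$ is a triangle $uxy$ with $x,y\in N(v)$, and $vxy$ shares an edge with the $4$-cycle $vxuy$.
\end{proof}

\begin{lemm}
For distinct vertices $u$ and $v$, we have $\mu(N(u,v))\le2t+2g+1$.
\end{lemm}

\begin{proof}
Label each vertex of $N(u,v)$ by one of its neighbours in $\{u,v\}$. An edge of $G[N(u,v)]$ is \emph{pure} if its ends have the same label, and \emph{mixed} otherwise. Delete every pure edge that forms a heavy triangle with the label of its ends, and call the resulting graph $J$. At most $2t$ edges are deleted, so it remains to show that $\mu(J)\le2g+1$.

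By the remark, the pure edges of $J$ form a matching. Suppose that a cycle $C$ of $J$ has exactly two mixed edges. Then $C$ has length $3$ or $4$ and contains a pure edge $xy$, with label $r$ say. If $C$ has length $4$, then it shares an edge with $rxy$. If $C=xyz$, then the $4$-cycle $rxzy$ does. In both cases $rxy$ is heavy, a contradiction.

Consequently, contracting the pure edges turns $J$ into a simple bipartite graph whose two sides are given by the labels. Repeatedly delete vertices of degree at most one from this graph. The result $J'$ satisfies $\mu(J')=\mu(J)$, and we may assume that it is not empty. Suppose that it has $n$ vertices, $e$ edges and $c$ components. Form $B$ from $J'$ by adding $u$ and $v$ and joining each vertex to its label. Then $B$ is simple, bipartite and connected, and has minimum degree at least $2$. It is a minor of $G$, so it has a cellular embedding in a surface of Euler genus at most $g$. As $B$ has $n+2$ vertices and $e+n$ edges, \eqref{euler} shows that this embedding has at least $e-g$ faces.

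A \emph{change} is a corner $xux'$ of a face such that $x$ and $x'$ lie in different components of $J'$. Every component of $J'$ contains a neighbour of $u$, so there are at least $c-1$ changes. We claim that a face with $s$ changes has length at least $4+2s$. This is clear for $s=0$. For $s=1$, it holds because $x$ and $x'$ have no common neighbour other than $u$, and the length is even. For $s\ge2$, the boundary walk visits $u$ at least $s$ times, with at least four edges between consecutive visits, and $4s\ge4+2s$.

Summing over the faces gives $2(e+n)\ge4(e-g)+2(c-1)$. Hence $\mu(J')=e-n+c\le2g+1$.
\end{proof}

\section{Proof of Theorem~\ref{limits}}\label{s:limits}

In each construction we suppose that $(F,D)$ is an $(\cF,\Delta_d)$-partition and reach a contradiction.

\subsection*{First example: only short cycles}

Take a triangle, and attach $d+1$ copies of $K_4$ at each of its vertices $v$, each copy meeting the rest of the graph only in $v$. The graph is planar, its cycles have length at most $4$, and each vertex lies in at most $3d+3$ heavy triangles. In each copy, the triangle opposite $v$ meets $D$. So $v$ has at least $d+1$ neighbours in $D$, and $v\in F$. The original triangle therefore lies in $F$, a contradiction.

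\subsection*{Second example: edge-disjoint triangles}

To \emph{tie} two non-adjacent vertices $u$ and $v$, add $2d+1$ new disjoint $4$-cycles $aa'b'b$, joining $a,a'$ to $u$ and $b,b'$ to $v$ in each of them. This can be drawn along any curve from $u$ to $v$. Each of the new $4$-cycles meets $D$, so $u$ or $v$ has more than $d$ neighbours in $D$. Thus tied vertices are not both in $D$.

Take a $4$-cycle $C$. For each vertex $v$ of $C$, add a new $4$-cycle $C_v$ and tie $v$ to every vertex of $C_v$. The graph is planar and its triangles are edge-disjoint. Some vertex $v$ of $C$ lies in $D$, and so does some vertex of $C_v$, a contradiction.

\subsection*{Third example: treewidth three}

Let $B$ be the disjoint union of a $4$-cycle and the star $K_{1,d+1}$. Add a vertex $w$, and for each $b\in V(B)$ add a new copy $B_b$ of $K_{1,d+1}$. The vertices introduced so far are \emph{main} vertices. For each $b\in V(B)$ and each $z\in V(B_b)$, add $d+2$ \emph{connectors}, each adjacent to $w$, $b$ and $z$. Call the resulting graph $G$.

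The three neighbours of a connector are pairwise non-adjacent, so $G$ is triangle-free. After adding all the edges $wb$, $wz$ and $bz$ with $b\in V(B)$ and $z\in V(B_b)$, the graph is obtained by gluing graphs of treewidth at most $3$ along cliques. Hence $G$ has treewidth at most $3$.

Since $G$ is triangle-free, (T2) holds with the empty set. We check (T1). If one of $u,v$ is a connector, then deleting its at most three neighbours from $N(u,v)$ leaves an independent set. Suppose that $u$ and $v$ are both main vertices, and that a connector $c$, adjacent to $u$ say, lies on a cycle of $G[N(u,v)]$. Its two neighbours on this cycle are not adjacent to $u$, so both are adjacent to $v$. This is impossible, because the three neighbours of $c$ lie in different components of the graph induced by the main vertices. So the only possible cycle of $G[N(u,v)]$ is the $4$-cycle of $B$. Thus $G$ is $3$-tame.

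Suppose that $w$ and some $b\in V(B)$ are in different parts, and let $z\in V(B_b)$. One of $w,b$ is in $D$, so at least two of the $d+2$ connectors of $w,b,z$ are in $F$. These two form a $4$-cycle with $z$ and the other one of $w,b$, which is in $F$. Hence $z\in D$. As this holds for every $z\in V(B_b)$, the centre of $B_b$ lies in $D$ and has $d+1$ neighbours in $D$, which is impossible. So all of $B$ lies in the same part as $w$. But $B$ contains both a cycle and a vertex of degree $d+1$, a contradiction. \qed

\end{document}
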